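\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{bm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\x}{\bm{x}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\title{Consecutive patterns of arbitrary length in labelled trees and mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enumerate asymptotically the rooted labelled trees and the mappings that avoid a consecutive permutation pattern of any length $k\ge3$. Their numbers are $c\gamma^nn^{n-1}$ and $c'\gamma^nn^n$, up to a factor $1+\bO(1/n)$, with a common constant $\gamma$. For every $k$ the two monotone patterns have the strictly largest $\gamma$, which is the analogue for trees and mappings of the Elizalde--Noy conjecture. We also obtain a joint local limit theorem for all patterns of length $k$, and show that pattern-avoiding trees converge to the Brownian continuum random tree. For monotone patterns we find the generating function explicitly. It shows that from length $4$ on, rewarding occurrences causes a phase transition to a regime with a continuously varying critical exponent.
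\end{abstract}

\maketitle

\section{Introduction}

A mapping $f$ of $[n]=\{1,\dots,n\}$ into itself can be drawn as a directed graph with an edge from each $x$ to $f(x)$. The components of this graph are cycles of rooted labelled trees, and the shape of a random mapping is well understood, see \cite{FS}. Much less is known about the order in which the labels appear along the orbits $x,f(x),f^2(x),\dots$, or along the paths of a labelled tree. Ascending edges were enumerated by E\u{g}ecio\u{g}lu and Remmel \cite{ER}. Lackner and Panholzer \cite{LP} analysed ascending and descending runs, and pointed to consecutive patterns as the next problem. Panholzer \cite{Pan} then treated the patterns of length $3$ in trees and mappings, obtaining generating functions, asymptotic formul{\ae} and central limit theorems. These results rest on a decomposition at the smallest label, which leads to a separate differential equation for each pattern.

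For permutations the corresponding theory, begun by Elizalde and Noy \cite{EN}, covers all lengths. Two of its main results are the following. Ehrenborg, Kitaev and Perry \cite{EKP} proved Warlimont's conjecture that the number of permutations avoiding a consecutive pattern is asymptotic to $c\kappa^nn!$. Elizalde \cite{Eli} proved the conjecture of Elizalde and Noy that, among the patterns of a given length, the monotone ones have the largest $\kappa$.

In this work we prove both statements for labelled trees and for mappings, for every length $k\ge3$. We also describe the joint distribution of all pattern counts and the shape of a random tree avoiding a pattern. Finally, we solve the monotone case exactly and find a phase transition for every $k\ge4$.

Pattern avoidance in rooted forests was introduced by Anders and Archer \cite{AA}. Garg and Peng \cite{GP} adapted the cluster method to consecutive patterns in forests and used it to study Wilf equivalence. Ren \cite{Ren} showed that the forests avoiding a single pattern have an exponential growth rate, and noted that his proof covers consecutive patterns. To our knowledge this is the strongest asymptotic result available for $k\ge4$. For $k=2$, Dubach, Th\'evenin and Wagner \cite{DTW} recently proved that trees biased by their number of descents converge to the Brownian tree in the Gromov--Prokhorov sense.

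Our starting point is the transfer operator $K$ of \cite{EKP}. For trees it enters a nonlinear equation $y=zKe^y$. If the solution stays bounded up to its radius of convergence, then arguments known from positive systems of equations \cite{DGM} and from bifurcation theory \cite{CR} yield a square-root singularity. Boundedness, however, is not automatic, just as in the Gelfand problem $-\Delta y=ze^y$ \cite{JL}. It fails for $k=2$, and for $k\ge4$ it can fail even when all patterns have positive weight. The key step is to measure each label by the generating function of the trees with a smaller root label. This change of variable gives both the required bound and the estimates that identify the most avoided pattern.

Section~\ref{sec:results} fixes the notation and states the results. Section~\ref{sec:GF} develops the generating functions approach for general weights, and Section~\ref{sec:avoid} applies it to avoidance. Section~\ref{sec:monotone} deals with monotone patterns, and Section~\ref{sec:limits} contains the limit laws.

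\section{Preliminaries and main results}\label{sec:results}

\subsection{Preliminaries}

Trees are rooted, unordered and labelled by $[n]$, and their edges point towards the root. Let $\sigma=\sigma_1\cdots\sigma_k$ be a permutation of $[k]$. An \emph{occurrence} of $\sigma$ in a tree, a forest or a mapping is a directed path $x_1\to\dots\to x_k$ of $k$ distinct nodes whose labels are order-isomorphic to $\sigma$. A structure without occurrences \emph{avoids} $\sigma$. (In \cite{AA,GP,Ren} paths are read from the root, which reverses $\sigma$.) The \emph{monotone} patterns are $12\cdots k$ and $k\cdots21$. Complementing all labels shows that a pattern and its complement have the same enumeration.

A $\Delta$-domain is a set $\{\zeta:|\zeta|<1+\delta,\ \zeta\ne1,\ |\arg(\zeta-1)|>\vartheta\}$ with $\delta>0$ and $0<\vartheta<\pi/2$. We use the transfer theorems of singularity analysis \cite[Chapter VI]{FS}. Their proofs by contour integration apply equally to functions with values in a Banach space.

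We also use Jentzsch's theorem \cite[Section V.6]{Sch} in the following form. Suppose that an integral operator on $L^2([0,1]^r)$ has a bounded kernel that is positive almost everywhere (a.e.). Then its spectral radius is a positive, algebraically simple eigenvalue, and the rest of the spectrum has smaller modulus. The corresponding eigenfunctions of the operator and of its adjoint are positive a.e.

\subsection{Results}

\subsubsection{Avoiding a pattern}

Let $T_n^{[\sigma]}$ and $M_n^{[\sigma]}$ be the numbers of trees and of mappings on $[n]$ that avoid $\sigma$.

\begin{theorem}\label{thm:main}
For every pattern $\sigma$ of length $k\ge3$ there are constants $\gamma=\gamma(\sigma)\in(0,1)$ and $c,c',c''>0$ such that
\[
T_n^{[\sigma]}=c\,\gamma^nn^{n-1}\bigl(1+\bO(n^{-1})\bigr),\qquad
M_n^{[\sigma]}=c'\gamma^nn^{n}\bigl(1+\bO(n^{-1})\bigr),
\]
and the number of forests on $[n]$ avoiding $\sigma$ is $c''\gamma^nn^{n-1}(1+\bO(n^{-1}))$.
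\end{theorem}

The statement is false for $k=2$, where $T_n^{[\sigma]}=(n-1)!$.

\begin{theorem}\label{thm:most}
For every $k\ge3$ and every non-monotone pattern $\sigma$ of length $k$,
\[
\gamma(\sigma)<\gamma(12\cdots k)=\gamma(k\cdots21).
\]
\end{theorem}

\begin{remark}
For $k\le9$ the last step of the proof is a numerical evaluation of two explicit functions of one variable. We do not determine the least avoided patterns.
\end{remark}

\subsubsection{Monotone patterns}

For $q\ge0$ let $T_n(q)$ count the trees on $[n]$ with a weight $q$ for each occurrence of $12\cdots k$. In particular, $T_n(0)$ counts the trees in which every ascending run has fewer than $k$ nodes. Put
\begin{equation}\label{eq:A}
A_0(v)=-\log(1-qv),\qquad A_{j+1}(v)=\int_0^ve^{A_j(s)}\,ds,\qquad Z(v)=A_k(v)\,e^{-A_{k-1}(v)}.
\end{equation}

\begin{theorem}\label{thm:mono}
Let $k\ge3$. The generating function $T=\sum_nT_n(q)z^n/n!$ is given parametrically by
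\[
T=A_{k-1}(v),\qquad z=Z(v).
\]
For $q=0$ this yields $1/\gamma(12\cdots k)=e\max_{v>0}Z(v)$. If $k\ge4$ and $q\ge9/4$, then for some $C>0$
\[
\frac{T_n(q)}{n!}\sim C\,Z(1/q)^{-n}\,n^{1-k+1/q}.
\]
For $k\ge4$ the radius of convergence of $T$ is not an analytic function of $q\in(1,\infty)$.
\end{theorem}

For $q=0$ and for $q$ near $1$, the polynomial factor is instead the usual $n^{-3/2}$. The generating function for $k=3$ was found in \cite{Pan}.

\subsubsection{Limit laws}

Fix $k\ge3$. We \emph{permit} either all patterns of length $k$ or all but one, and list the permitted patterns as $\pi_0,\dots,\pi_\ell$.

\begin{theorem}\label{thm:llt}
Let $\bm N_n\in\mathbb Z^\ell$ count the occurrences of $\pi_1,\dots,\pi_\ell$ in a uniformly random tree, or mapping, on $[n]$ containing only permitted patterns. There are a vector $\bm\mu$ and a positive definite matrix $\bm\Sigma$, the same for trees and mappings, such that
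\[
\sup_{\bm m\in\mathbb Z^\ell}\Bigl|\,n^{\ell/2}\,\mathbb P\{\bm N_n=\bm m\}-\varphi_{\bm\Sigma}\Bigl(\frac{\bm m-n\bm\mu}{\sqrt n}\Bigr)\Bigr|\longrightarrow0,
\]
where $\varphi_{\bm\Sigma}$ is the density of $\mathcal N(\bm0,\bm\Sigma)$.
\end{theorem}

\begin{theorem}\label{thm:crt}
For every $\sigma$ of length $k\ge3$ there is a constant $a>0$ with the following property. A uniformly random $\sigma$-avoiding tree on $[n]$, with distances multiplied by $a/\sqrt{2n}$, converges in distribution in the Gromov--Hausdorff topology to the Brownian continuum random tree.
\end{theorem}

Here the Brownian tree is normalized as the limit of uniformly random labelled trees with distances multiplied by $n^{-1/2}$, see \cite{Ald}.

\section{Generating functions approach}\label{sec:GF}

\subsection{Patterns in labelled trees}

Give each pattern $\pi$ of length $k$ a complex weight $w(\pi)$. The weight of a tree or a mapping is the product of the weights of all occurrences in it. Let $T(z)$ and $G(z)$ be the exponential generating functions of weighted trees and mappings. Their coefficients do not change if we replace the labels by independent uniform \emph{marks} in $[0,1]$ and take expectations.

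Put $r=k-1$. For a word $\x=x_1\cdots x_j$ of real numbers, let $w(\x)=w(\pi)$ if its first $k$ letters are distinct and form the pattern $\pi$. For all other words, including the short ones, let $w(\x)=1$. Let $\cB$ be the Banach algebra of bounded Borel functions on $\bigcup_{j=0}^r[0,1]^j$, with the supremum norm. We evaluate $f\in\cB$ at a longer word by ignoring all but its first $r$ letters. Define
\[
(Kf)(\x)=\int_0^1w(s\x)f(s\x)\,ds .
\]

For a node $u$ of a tree $t$, let $\bm p_u$ be the word of marks along the path from $u$ to the root. Then
\[
y(z;\x)=\sum_t\frac{z^{|t|}}{|t|!}\,\mathbb E\prod_{u\in t}w(\bm p_u\x)
\]
counts the trees attached to the first node of a path with marks $\x$. We regard $y=y(z)$ as a power series with coefficients in $\cB$, and drop $z$ from the notation when it is fixed. By Cayley's formula the radius of convergence $\rho$ of $y$ is positive. Decomposing at the root gives
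\begin{equation}\label{eq:main}
y=zKe^y,\qquad T(z)=y(z;\emptyset).
\end{equation}
The linearization of this equation is the operator
\[
Lf=zK(e^yf),\qquad\text{which satisfies } L1=y .
\]

For $N\ge r$, the function $K^Nf$ is obtained by integrating $f$ over $[0,1]^r$ against a bounded kernel. We call $w$ \emph{regular} if $w\ge0$ and the following two conditions hold.
\begin{itemize}
\item[(R1)] For some $N\ge r$ the kernel of $K^N$ is positive a.e.\ on $[0,1]^r\times[0,1]^r$.
\item[(R2)] $\sup_{0\le z<\rho}\|y(z)\|<\infty$.
\end{itemize}
The weight $w\equiv1$ is regular, since $y$ is then the tree function.

\begin{lemma}\label{lem:PF}
Let $w\ge0$ satisfy \textup{(R1)}, let $z>0$ and let $g\in\cB$ be real. The operator $\Lambda f=zK(e^gf)$ on $\cB$ has a simple eigenvalue $\lambda>0$, and the rest of its spectrum lies in a disc of smaller radius. The spectral projection is $\Pi f=\av f\psi$, where $\av f=\int_{[0,1]^r}\phi f$ and $\av\psi=1$. The functions $\phi,\psi$ are nonnegative and positive a.e.\ on $[0,1]^r$, and $\psi(\emptyset)>0$.
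\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\Lambda$ also acts boundedly on $\cH=L^2([0,1]^r)$. The power $\Lambda^r$ has a bounded kernel, so it is Hilbert--Schmidt on $\cH$ and maps $\cH$ boundedly into $\cB$. Hence $\Lambda^{2r}$ is compact on both spaces. Generalized eigenvectors for nonzero eigenvalues lie in the range of $\Lambda^r$, so the nonzero spectra on $\cB$ and $\cH$ agree, with multiplicities. Now apply Jentzsch's theorem to $\Lambda^N$, which commutes with $\Lambda$. Finally, $\psi(\emptyset)=\lambda^{-r}(\Lambda^r\psi)(\emptyset)>0$ because short words have weight $1$.
\end{proof}

The comparison of the spectra on $\cB$ and $\cH$ holds for complex $z$, $w$ and $g$ as well.

\subsection{Singular behaviour}

We write $y(z,w')$ and $L(z,w')$ when the weight $w$ is replaced by $w'$.

\begin{proposition}\label{prop:sing}
Let $w$ be regular. Then $\rho<\infty$, the series $y$ converges in $\cB$ at $z=\rho$ to a function $y^*$, and the following hold.
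\begin{enumerate}
\item[(a)] At $z=\rho$ the leading eigenvalue of $L$ is $1$. From now on $\psi$, $\av\cdot$ and $\Pi$ refer to this operator.
\item[(b)] Let $|z|\le\rho$, let $|w'(\pi)|=w(\pi)$ for all $\pi$, and suppose that the vectors $zw'$ and $\rho w$ differ. Then $L(z,w')$ has spectral radius less than $1$, and $y$ is analytic near $(z,w')$.
\item[(c)] There is an analytic function $\rho(w')$ near $w$, with $\rho(w)=\rho$, such that $y(z,w')$ is analytic for $z/\rho(w')$ in a $\Delta$-domain independent of $w'$. Near $z=\rho(w')$, both $y$ and the leading eigenvalue $\lambda$ of $L$ are analytic functions of $w'$ and $X=\sqrt{1-z/\rho(w')}$. For $w'=w$,
\[
y=y^*-b\psi X+\bO(X^2),\qquad\lambda=1-aX+\bO(X^2),
\]
where $b=\sqrt{2\av{y^*}/\av{\psi^2}}>0$ and $a=b\av{\psi^2}>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<z<\rho$, differentiating \eqref{eq:main} gives $(I-L)y'=y/z$. Pairing with the left eigenfunction of $L$ shows that its leading eigenvalue satisfies $\lambda(z)<1$. Since $L\ge zK$ and $K$ has positive spectral radius, $\rho$ is finite.

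By (R2) and monotone convergence, $y(z)$ increases pointwise to a bounded function $y^*=\rho Ke^{y^*}$. With a constant $C$,
\[
0\le y^*-y(z)\le C(\rho-z)+CK(y^*-y(z)).
\]
Iterating this $r$ times bounds $\|y^*-y(z)\|$ by a constant times $(\rho-z)+\int_{[0,1]^r}(y^*-y(z))$, which tends to $0$. As the coefficients are nonnegative, the series converges in norm at $\rho$. By domination it converges uniformly for $|z|\le\rho$ and $|w'|=w$.

(a) By continuity $\lambda(\rho)\le1$. If $\lambda(\rho)<1$, the implicit function theorem continues $y$ analytically through $\rho$. This contradicts Pringsheim's theorem, whose usual proof applies pointwise, with uniform bounds, to a series with nonnegative coefficients in $\cB$.

(b) Put $g=\operatorname{Re}y(z,w')$. Termwise comparison gives $g\le y^*$. The linear terms are $\operatorname{Re}(zK_{w'}1)$ and $\rho K_w1$, and they agree a.e.\ on $[0,1]^r$ only if $zw'=\rho w$. Hence $g<y^*$ on a set of positive measure. We have $|L(z,w')f|\le\Lambda|f|$ for $\Lambda f=\rho K_w(e^gf)$. If $\tilde\lambda,\tilde\psi$ are the leading eigenvalue and eigenfunction of $\Lambda$, then by (a)
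\[
\tilde\lambda\av{\tilde\psi}=\av{L(\rho,w)(e^{g-y^*}\tilde\psi)}=\av{e^{g-y^*}\tilde\psi}<\av{\tilde\psi}.
\]
So the spectral radius of $L(z,w')$ is less than $1$, and the implicit function theorem applies.

(c) Write $y=y^*+\eta\psi+f$ with $\av f=0$. At $(\rho,y^*,w)$, the derivative of $y-zKe^y$ with respect to $(z,f)$ is
\[
(\dot z,\dot f)\mapsto(I-L)\dot f-\dot zy^*/\rho .
\]
This is an isomorphism onto $\cB$, because $I-L$ is invertible on the kernel of $\av\cdot$ and $\av{y^*}>0$. Hence the solutions near this point are given by analytic functions $z(\eta,w')$ and $y(\eta,w')$. Differentiating \eqref{eq:main} twice in $\eta$ and applying $\av\cdot$, we find at $(0,w)$
\[
z_\eta=0,\qquad y_\eta=\psi,\qquad z_{\eta\eta}=-\rho\av{\psi^2}/\av{y^*}\ne0 .
\]
Thus $z(\cdot,w')$ has a unique critical point near $0$. It is nondegenerate and depends analytically on $w'$. Let $\rho(w')$ be the critical value. Then $\eta$ is an analytic function of $(X,w')$, up to the choice of the sign of $X$.

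For $w'=w$ and $z$ slightly below $\rho$, the power series $y(z)$ is one of these solutions, with $\eta=\av{y(z)-y^*}<0$. It is therefore the branch $\eta=-bX+\bO(X^2)$. Away from $\rho$, part (b) and compactness continue $y$ beyond the circle $|z|=\rho$, uniformly for $w'$ near $w$. By local uniqueness the two continuations agree where they overlap. Finally, a simple isolated eigenvalue depends analytically on the operator, and first-order perturbation gives $\lambda=1-b\av{L(\psi^2)}X+\bO(X^2)=1-aX+\bO(X^2)$.
\end{proof}

Evaluating at the empty word and applying the transfer theorem, we obtain for regular $w$
\begin{equation}\label{eq:Tn}
[z^n]T=\frac{b\,\psi(\emptyset)}{2\sqrt\pi}\,\rho^{-n}n^{-3/2}\bigl(1+\bO(n^{-1})\bigr).
\end{equation}

\subsection{Patterns in mappings}

A mapping is a set of cycles of trees. Hence $G=\exp\sum_{m\ge1}C_m/m$, where
\[
C_m=z^m\int_{[0,1]^m}\prod_{i=1}^mw(x_ix_{i+1}\cdots)\,e^{y(x_ix_{i+1}\cdots)}\,dx_1\cdots dx_m
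\]
and the indices are read modulo $m$. This is correct for short cycles too, since words with a repetition among their first $k$ letters have weight $1$. Each $C_m$ is an analytic function of $z$, $w$ and $y\in\cB$.

For $m\ge2r$, the operator $L^m$ on $\cH$ is a product of two Hilbert--Schmidt operators. Multiplying their kernels shows that $C_m=\operatorname{tr}L^m$. Moreover $|\operatorname{tr}L^m|\le\|L^{2r}\|_{\mathrm{tr}}\|L^{m-2r}\|_{\cH}$. So $G$ is analytic wherever $y$ is analytic and $L$ has spectral radius less than $1$. For regular $w$ this includes all points in Proposition~\ref{prop:sing}(b).

Near $(\rho,w)$ we split off the leading eigenvalue. This gives $C_m=\lambda^m+\bO(\vartheta^m)$, uniformly, for some $\vartheta<1$. Therefore
\[
G=\frac{e^{R}}{1-\lambda},
\]
where $R$ is analytic in $(X,w')$, and real for $w'=w$ and real $X$. Thus $G$ is analytic in a $\Delta$-domain and has a simple pole in $X$. With $R_0$ the value of $R$ at $X=0$, $w'=w$, we get
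\begin{equation}\label{eq:Gn}
[z^n]G=\frac{e^{R_0}}{a\sqrt\pi}\,\rho^{-n}n^{-1/2}\bigl(1+\bO(n^{-1})\bigr).
\end{equation}
The expansions \eqref{eq:Tn} and \eqref{eq:Gn} hold uniformly for $w'$ near $w$, with $\rho(w')$ in place of $\rho$ and with leading constants that are analytic in $w'$.

\section{Avoiding a pattern}\label{sec:avoid}

In this section $k\ge3$, $w(\sigma)=0$, and $w(\pi)=1$ for $\pi\ne\sigma$. We show that $w$ is regular. The first lemma is essentially contained in \cite{EKP}; we give a direct proof.

\begin{lemma}\label{lem:R1}
Condition \textup{(R1)} holds with $N=2k+r$.
\end{lemma}

\begin{proof}
Let $\x,\x'\in(0,1)^r$ consist of $2r$ distinct letters. It suffices to find words $\bm p,\bm p'$ of length $k$ such that $\x'\bm p\bm p'\x$ has distinct letters in $(0,1)$ and avoids $\sigma$, since this is an open condition. Call a word \emph{high} (\emph{low}) if its letters lie above (below) all letters of $\x$ and $\x'$.

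Suppose that $\sigma_1\ne k$ and $\sigma_k\ne k$. Take $\bm p$ high and increasing, and $\bm p'$ high and decreasing. No occurrence ends in $\bm p$ or starts in $\bm p'$, so an occurrence must start in $\bm p$ and end in $\bm p'$. If $\bm p$ lies below $\bm p'$, every such factor starts with its smallest letter. If $\bm p$ lies above $\bm p'$, none does. One of these two choices excludes $\sigma$. The case $\sigma_1\ne1$, $\sigma_k\ne1$ is symmetric.

Up to complementation, the remaining case is $\sigma_1=k$, $\sigma_k=1$. Take $\bm p$ high and increasing, and $\bm p'$ low and increasing. Again an occurrence must start in $\bm p$ and end in $\bm p'$. As it starts with its maximum and ends with its minimum, it has only one letter in each of them. This contradicts $k\ge3$.
\end{proof}

\begin{lemma}\label{lem:R2}
Condition \textup{(R2)} holds.
\end{lemma}

\begin{proof}
Extending a word only adds constraints, so $0\le y(z;\x)\le T(z)$. Suppose that $T(z)\to\infty$ as $z\uparrow\rho$. By complementation we may assume $\sigma_{k-1}>\sigma_k$. Fix $z<\rho$, write $T=T(z)$, and put
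\[
\alpha(x)=z\int_0^xe^{y(s)}\,ds .
\]
This counts the $\sigma$-avoiding trees with root mark at most $x$. It is an increasing bijection from $[0,1]$ onto $[0,T]$.

We compare $y(sx)$ with $y(s)$. If $s<x$, no occurrence can end with $sx$, and the two are equal. Let $s>x$. If a tree is counted by $y(s)$ but not by $y(sx)$, then its root mark $s'$ is such that $s'sx$ is order-isomorphic to $\sigma_{k-2}\sigma_{k-1}\sigma_k$. This confines $s'$ to one of the intervals $(0,x)$, $(x,s)$, $(s,1)$, and which one depends only on $\sigma$. Accordingly, $y(s)-y(sx)$ is at most
\[
\alpha(x),\qquad\alpha(s)-\alpha(x)\qquad\text{or}\qquad T-\alpha(s).
\]
By \eqref{eq:main}, $y(x)=\int_0^1e^{y(sx)-y(s)}\,d\alpha(s)$. Writing $\alpha=\alpha(x)$, we obtain in all three cases
\[
y(x)\ge\alpha+\beta_T(\alpha),\qquad\beta_T(\alpha)=\min\bigl\{(T-\alpha)e^{-\alpha},\;1-e^{-(T-\alpha)}\bigr\}.
\]
The definition of $\alpha$ now gives
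\[
z=\int_0^1e^{-y(x)}\,d\alpha(x)\le\int_0^Te^{-\alpha-\beta_T(\alpha)}\,d\alpha .
\]
For fixed $\alpha$ we have $\beta_T(\alpha)\to1$ as $T\to\infty$. By dominated convergence, $\rho\le1/e$. But for $z\le1/e$ we have $T(z)\le\sum_nn^{n-1}e^{-n}/n!=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas $w$ is regular. Put $\gamma=1/(e\rho)>0$. Then \eqref{eq:Tn}, \eqref{eq:Gn} and Stirling's formula give the results for trees and mappings. Forests have the generating function $e^T$, so $c''=e^{T(\rho)}c$. Since some trees contain $\sigma$, at $z=1/e$ we have $\|L\|=\|y\|=T(1/e)<1$. By Proposition~\ref{prop:sing}(a) this forces $\rho>1/e$, that is, $\gamma<1$.
\end{proof}

\section{Monotone patterns}\label{sec:monotone}

\subsection{Exact enumeration}\label{ssec:exact}

We prove Theorem~\ref{thm:mono} in this subsection and the next. Let $w(12\cdots k)=q$, let all other weights be $1$, and let $z>0$ be small. For a nonempty word with distinct letters, $y(\x)$ depends only on $x=x_1$ and on the length $j\le k-1$ of the longest increasing prefix of $x_1\cdots x_r$. Denote it by $y_j(x)$, and put $p(x)=z\int_x^1e^{y_1(s)}ds$. Equation \eqref{eq:main} becomes
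\[
y_j(x)=p(x)+z\int_0^xe^{y_{j+1}(s)}ds\quad(j\le k-2),\qquad
y_{k-1}(x)=p(x)+qz\int_0^xe^{y_{k-1}(s)}ds,
\]
with $T=p(0)$. Put $B_i=y_{k-1-i}-p$ for $0\le i\le k-2$, and $B_{k-1}=T-p$. These functions vanish at $x=0$. In the variable $u(x)=z\int_0^xe^{p(s)}ds$ they satisfy
\[
\frac{dB_0}{du}=qe^{B_0},\qquad\frac{dB_{i+1}}{du}=e^{B_i}.
\]
Hence $B_i=A_i(u)$. With $v=u(1)$ we get $T=A_{k-1}(v)$ and
\[
z=\int_0^1e^{-p(x)}\,du(x)=e^{-T}\int_0^ve^{A_{k-1}(u)}\,du=Z(v).
\]
This is the parametrization. Note that $v=v(z)=z+z^2/2+\cdots$ has nonnegative coefficients, because $p(x)$ has. The same is true of the $A_j$.

From \eqref{eq:A} we get
\begin{equation}\label{eq:Z}
Z'=1-ZA_{k-1}'.
\end{equation}
At a zero of $Z'$ in $(0,1/q)$ we have $Z''=-ZA_{k-1}''<0$, so there is at most one. If there is one, call it $v^*$. By Pringsheim's theorem $v(z)$, and with it $T(z)$, converges for $z<Z(v^*)$. Since $T'(z)\to\infty$ as $z\uparrow Z(v^*)$, the radius of convergence of $T$ is $Z(v^*)=\max Z$.

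For $q=0$ the functions $A_j$ are entire and $A_{k-1}'(v)\to\infty$. By \eqref{eq:Z}, $Z$ cannot increase on all of $(0,\infty)$. So $v^*$ exists and $1/\gamma(12\cdots k)=eZ(v^*)$.

\subsection{A phase transition}

Let $k\ge4$ and $q>1$. Put $\eta=1-qv$ and $\beta=1-1/q\in(0,1)$. Then
\[
A_1=A_0/q,\qquad A_2=\frac{1-\eta^\beta}{q-1}.
\]
By induction $A_{j+1}\le A_j$ on $[0,1/q]$, and clearly $Z(v)\le v$. For $q\ge9/4$ it follows that on this interval
\begin{equation}\label{eq:sub}
ZA_{k-1}'=Ze^{A_{k-2}}\le e^{1/(q-1)}/q<1 .
\end{equation}
Fix such a $q$ and put $\rho=Z(1/q)$. By \eqref{eq:Z}, $Z'>0$ on $[0,1/q]$. So $v(z)$ converges for $|z|\le\rho$, and $v(\rho)=1/q$. For $|z|\le\rho$ with $z\ne\rho$, aperiodicity gives $|v(z)|<1/q$. Then $|zA_{k-1}'(v(z))|<1$ by \eqref{eq:sub}, so $Z'(v(z))\ne0$ and $T$ is analytic at $z$.

We turn to the point $\rho$. By induction, each $A_j$ with $j\ge2$ is a convergent power series in $\eta$ and $\eta^\beta$, and
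\[
A_j=P_j(\eta)+c_j\eta^{j-2+\beta}+o(\eta^{j-2+\beta}),\qquad c_{j+1}=-\frac{e^{A_j(1/q)}\,c_j}{q(j-1+\beta)}\ne0,
\]
with polynomials $P_j$. For $j\ge3$ the series $A_j-A_j(1/q)$ is divisible by $\eta$. Hence $\varepsilon=1-z/\rho$ has the form $\eta H(\eta,\eta^\beta)$, with $H$ analytic and $H(0,0)>0$. Substitute $\eta=\varepsilon g$. The implicit function theorem shows that $g$ is an analytic function of $(\varepsilon,\varepsilon^\beta)$. Thus $T$ continues to a $\Delta$-domain.

Put $\kappa=k-3+\beta>1$. We have $\log A_k=Q(\eta)+o(\eta^\kappa)$ for a polynomial $Q$ with $Q'(0)\ne0$, and
\[
\log z=Q(\eta)-P_{k-1}(\eta)-c_{k-1}\eta^\kappa+o(\eta^\kappa).
\]
Inversion shows that $\eta$ is a polynomial in $\varepsilon$, plus a nonzero multiple of $\varepsilon^\kappa$, plus $o(\varepsilon^\kappa)$. Since $Q'(0)\ne0$, the same holds for $T=\log A_k-\log z$. As $\kappa$ is not an integer, the transfer theorem gives $[z^n]T\sim C\rho^{-n}n^{-\kappa-1}$ with $C\ne0$, and hence $C>0$. This is the asserted formula.

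Finally, $Z(1/q)$ is an analytic function of $q\in(1,\infty)$, as one sees by substituting $s=s'/q$ in the integrals \eqref{eq:A} and starting from the formula for $A_2$. It equals the radius of convergence for $q\ge9/4$. For $q=1$ we have $Z(v)=-(1-v)\log(1-v)$, so $Z'(0.9)<0$. Hence $v^*$ exists for $q$ slightly above $1$, and there the radius is $Z(v^*)>Z(1/q)$. By the identity theorem the radius is not analytic on $(1,\infty)$. This proves Theorem~\ref{thm:mono}.

\subsection{The most avoided pattern}

We bound $\gamma(\sigma)$ from above by constructing a supersolution of \eqref{eq:main}. The bound involves the numbers of linear extensions of two overlapping copies of $\sigma$, as in the cluster method \cite{Eli,GP}. Put
\[
W_1=1,\qquad W_2=5,\qquad W_m=\frac m2\binom{2m}m\quad(m\ge3).
\]

\begin{lemma}\label{lem:lower}
For every non-monotone $\sigma$ of length $k\ge3$ and every $\tau>0$,
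\begin{equation}\label{eq:lower}
\log\frac1{\gamma(\sigma)}\ge1-\tau+\log\tau+\frac{\tau^{k-1}}{k!}\exp\Bigl(-\sum_{m=1}^{k-2}W_m\frac{\tau^m\,k!}{(k+m)!}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{A supersolution.} Let $w$ be as in Section~\ref{sec:avoid}. In this proof all words have distinct letters in $[0,\tau]$. For a word $\x$ of length $k-m$, with $1\le m<k$, let $V(\x)$ be the volume of the set of words $\bm p$ of length $m$ such that $\bm p\x$ is order-isomorphic to $\sigma$. On words of length $k$ define $d\in\{0,\infty\}$ by $e^{-d}=w$. For $j=k-1,\dots,1$ define
\begin{equation}\label{eq:d}
d(x_1\cdots x_j)=\int_0^\tau\exp\Bigl(-\sum_{i=1}^{j-1}V(sx_1\cdots x_i)\Bigr)\bigl(1-e^{-d(sx_1\cdots x_j)}\bigr)\,ds .
\end{equation}
By induction, $0\le d\le V$ on words of length less than $k$. For $j\le r$ put
\[
Y(x_1\cdots x_j)=\tau-\sum_{i=1}^jd(x_1\cdots x_i).
\]
Let $\nu(ds)=e^{-Y(s)}ds$ on $[0,\tau]$, and let $J(\x)=\int w(s\x)e^{Y(s\x)}\nu(ds)$. Then $J(\emptyset)=\tau$, and for $1\le j\le r$
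\begin{align*}
J(x_1\cdots x_{j-1})-J(x_1\cdots x_j)
&=\int_0^\tau\exp\Bigl(-\sum_{i=1}^{j-1}d(sx_1\cdots x_i)\Bigr)\bigl(1-e^{-d(sx_1\cdots x_j)}\bigr)\,ds\\
&\ge d(x_1\cdots x_j).
\end{align*}
Summing over $j$ gives $J\le Y$.

Let $z$ be the total mass of $\nu$. An increasing bijection from $[0,\tau]$ onto $[0,1]$ carries $\nu$ to $z$ times Lebesgue measure, and it preserves patterns. It turns $J\le Y$ into $0\le zKe^Y\le Y$. Iterating \eqref{eq:main} from $0$ therefore shows that $T(z)\le\tau$, so $\rho\ge z$. By Jensen's inequality,
\begin{equation}\label{eq:rho}
\rho\ge e^{-\tau}\int_0^\tau e^{d(s)}\,ds\ge\tau e^{-\tau}\exp\Bigl(\frac1\tau\int_0^\tau d(s)\,ds\Bigr).
\end{equation}

Let $\x$ be uniformly distributed on the words of length $k$ with pattern $\sigma$, a set of volume $\tau^k/k!$. We unfold \eqref{eq:d}, using $1-e^{-d}\ge de^{-d/2}$ and $d\le V$ at the lengths $2,\dots,k-1$. A second application of Jensen's inequality gives
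\begin{equation}\label{eq:S}
\int_0^\tau d(s)\,ds\ge\frac{\tau^k}{k!}\,e^{-S},\qquad
S=\frac12\sum_{i=2}^{k-1}\mathbb EV(x_i\cdots x_k)+\sum_{1\le i<j\le k-1}\mathbb EV(x_i\cdots x_j).
\end{equation}

\emph{Counting overlaps.} Fix $1\le m\le k-2$. The factors of length $k-m$ contribute $m+1$ terms to $S$, and the suffix carries the coefficient $1/2$. A factor contributes only if it is order-isomorphic to the suffix. In that case its values divide the line into gaps $g=0,\dots,k-m$. Let $u_g$ be the number of the other $m$ letters of $\sigma$ in gap $g$, and let $u_g'$ be the corresponding number for the suffix. Interleaving gap by gap, we find
\[
\mathbb EV(x_i\cdots x_j)=E\,\frac{\tau^m\,k!}{(k+m)!},\qquad E=\prod_g\binom{u_g+u_g'}{u_g}.
\]
It remains to show that the sum of the numbers $E$, with the suffix counted half, is at most $W_m$.

The number $E$ counts the lattice paths from $(0,0)$ to $(m,m)$ through the points given by the partial sums of $(u_g,u_g')$. Thus $E\le\binom{2m}m$. The vector $u$ determines the set of values of the factor, so $u\ne u'$ for every factor other than the suffix. One of the prescribed points then lies off the diagonal. No path passes through both this point and its mirror image, so $E\le\frac12\binom{2m}m$.

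If all $m+1$ factors were order-isomorphic, then $\sigma$ would be monotone. So at most $m-1$ factors other than the suffix contribute, and the sum is at most $\frac m2\binom{2m}m$. This settles $m\ne2$.

Let $m=2$, so that $k\ge4$. At most one factor other than the suffix contributes, and it has $E\le3$. If $\sigma_1$ and $\sigma_2$ lie in different gaps of the suffix, then the suffix has $E=4$, and the sum is at most $2+3=5$.

Otherwise $\{\sigma_1,\sigma_2\}=\{g+1,g+2\}$ for some $g$. The suffix then has $E=6$, and the other factor has $E=\binom{2+u_g}2$ with $u_g\le1$. Suppose that $u_g=1$. A letter in gap $g$ has value $g+1$ or $g+2$. The letters outside the factor are $\sigma_{k-1},\sigma_k$ or $\sigma_1,\sigma_k$, so this letter is $\sigma_1$ and the factor is $\sigma_2\cdots\sigma_{k-1}$. Then $\sigma_2\cdots\sigma_k$ is monotone, and by complementation we may assume that it is increasing. As $\sigma$ is not monotone, $\sigma=2134\cdots k$. But then $g=0$, whereas $\sigma_1$ lies in gap $1$ of the factor. Hence $u_g=0$, and the sum is at most $3+1=4$.

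Combining this with \eqref{eq:rho} and \eqref{eq:S} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Take $q=0$ in \eqref{eq:A} and put
\[
\Gamma_k=k!\log\frac1{\gamma(12\cdots k)}=k!\log\bigl(eZ(v^*)\bigr).
\]
We must show that $k!$ times the right-hand side of \eqref{eq:lower} exceeds $\Gamma_k$ for some $\tau$.

Let $k\ge10$. For $0\le v<1$ put $\xi=-\log(1-v)$ and $D_j=A_j-A_{j-1}\ge0$. The functions $A_j$ increase to $\xi$ as $j\to\infty$. We have $D_1=v\le\xi$ and
\[
\frac{dD_{j+1}}{d\xi}=e^{-\xi}\bigl(e^{A_j}-e^{A_{j-1}}\bigr)\le D_j,\qquad
\frac{dD_2}{d\xi}=e^{-\xi}A_2\le\xi e^{-\xi}.
\]
In particular $D_j\le\xi^j/j!$, and so $A_k\ge\xi-\sum_{j>k}\xi^j/j!$. By \eqref{eq:Z}, $Z'<0$ if and only if $A_k>e^{D_{k-1}}$. At $\xi_0=1+k^{-4}$ these bounds give
\[
A_k-e^{D_{k-1}}\ge k^{-4}-2/(k-1)!>0 .
\]
So the maximum of $Z$ is attained at some $\xi<\xi_0$.

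Next, $\log(eZ)=1-A_k+\log A_k+D_k\le D_k$. The function $D_k$ is at most the $(k-1)$-fold integral of $\xi e^{-\xi}$. Rescaling $[0,\xi_0]$ to $[0,1]$ and using $\xi e^{-\xi}\le\xi-\xi^2+\xi^3/2$, we obtain
\[
\Gamma_k\le\xi_0^k\Bigl(1-\frac2{k+1}+\frac3{(k+1)(k+2)}\Bigr)\le1-\frac2{k+1}+\frac3{(k+1)(k+2)}+\frac{1.01}{k^3}.
\]
We compare this with \eqref{eq:lower} at $\tau=1$, using $e^{-S}\ge1-S$. After multiplication by $k+1$, it suffices to check that
\[
\frac8{k+2}+\sum_{m\ge3}W_m\frac{(k+1)!}{(k+m)!}+\frac{1.01(k+1)}{k^3}<1 .
\]
The left-hand side decreases with $k$. For $k=10$, the sum starts with $30/156$ and successive terms have ratio at most $1/3$. So the left-hand side is at most $2/3+45/156+0.012<0.97$.

For $3\le k\le9$ we evaluate both sides. The Taylor coefficients of $A_j$ are rational numbers computed from \eqref{eq:A}. They lie between $0$ and those of $-\log(1-v)$, which controls the truncation error. Since $Z$ has a single critical point, its maximum is readily enclosed. The result is
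\[
\begin{array}{c|ccccccc}
k&3&4&5&6&7&8&9\\\hline
\Gamma_k<&0.90&0.73&0.70&0.72&0.75&0.78&0.80\\
\tau&1.5&1.1&1.025&1&1&1&1\\
k!\cdot\text{right-hand side of \eqref{eq:lower}}>&0.97&0.75&0.708&0.726&0.77&0.80&0.83
\end{array}
\]
In each column the last entry exceeds the bound for $\Gamma_k$.
\end{proof}

\section{Limiting distribution results}\label{sec:limits}

\subsection{Joint behaviour of all patterns}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Let $w$ be the indicator function of the permitted patterns, which is regular. For $\bm\theta\in\mathbb C^\ell$ put $w'(\pi_i)=e^{\theta_i}$, where $\theta_0=0$, and write $\rho(\bm\theta)=\rho(w')$. By the uniform versions of \eqref{eq:Tn} and \eqref{eq:Gn},
\[
\mathbb Ee^{\bm\theta\cdot\bm N_n}=U(\bm\theta)\bigl(\rho/\rho(\bm\theta)\bigr)^n\bigl(1+\bO(n^{-1})\bigr)
\]
near $\bm\theta=\bm0$, with $U$ analytic and $U(\bm0)=1$. Now let $\bm\theta=i\bm t$ with $\bm t\in[-\pi,\pi]^\ell\setminus\{\bm0\}$. Then $zw'\ne\rho w$ for every $z$, because $w'(\pi_0)=1$. By Proposition~\ref{prop:sing}(b) and compactness, the characteristic function is exponentially small, uniformly for $\bm t$ bounded away from $\bm0$. Let $\bm\mu$ and $\bm\Sigma$ be the gradient and the Hessian of $-\log\rho(\bm\theta)$ at $\bm0$. If $\bm\Sigma$ is positive definite, the theorem follows by Fourier inversion in the usual way \cite{BR}.

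To prove positive definiteness, fix a real vector $\bm v$, put $v_0=0$, and let $\bm\theta=\epsilon\bm v$. Let $y$ be the solution at $z=\rho(\bm\theta)$, which is analytic in $\epsilon$. On words with pattern $\pi_i$ put $u=\log\rho(\bm\theta)+\epsilon v_i$. For almost every $\x\in[0,1]^r$ we have $y(\x)=\int we^{u+y}\,ds$, where the integrand is evaluated at $s\x$. Differentiating at $\epsilon=0$ gives
\[
\dot y=\int we^{u+y}(\dot u+\dot y)\,ds,\qquad
(I-L)\ddot y=\int we^{u+y}(\dot u+\dot y)^2\,ds-(\bm v^{\mathsf T}\bm\Sigma\bm v)\,y^* .
\]
Applying $\av\cdot$ to the second equation shows that $\bm v^{\mathsf T}\bm\Sigma\bm v\ge0$. Equality holds only if $\dot u+\dot y=0$ at almost every permitted word. In that case the first equation gives $\dot y=0$ a.e. Hence $\dot u=0$ on every permitted pattern, so all $v_i$ are equal and $\bm v=\bm0$.
\end{proof}

\subsection{The shape of a tree avoiding a pattern}

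\begin{proof}[Proof of Theorem~\ref{thm:crt}]
Let $w$ be regular, choose a tree on $[n]$ with probability proportional to its weight, and let $a$ be as in Proposition~\ref{prop:sing}. For $w\equiv1$ we have $a=\sqrt2$, and the assertion is Aldous' theorem \cite{Ald}. We compare the general case with this one. By Proposition~\ref{prop:sing}, $(I-L)^{-1}$ is analytic in a $\Delta$-domain, and near $\rho$ it is $\Pi/(aX)$ plus an analytic function of $X$.

\emph{Subtrees spanned by random nodes.} Attach the root to an extra node, and sample $p$ nodes independently and uniformly. Their paths to the extra node form a subtree. Suppressing its unsampled inner nodes of degree two leaves a shape with edge lengths $h_e\ge1$. Call the shape \emph{generic} if it is binary and the sampled nodes are $p$ distinct leaves. A generic shape has $2p-1$ edges, and every other shape has fewer.

To obtain the generating function for a given shape and given lengths, place $1$ at each leaf, apply $L^{h_e}$ along each edge, multiply at the inner nodes, and evaluate at $\emptyset$. For example, the generic shape with $p=2$ gives $L^{h_0}(L^{h_1}1\cdot L^{h_2}1)(\emptyset)$. We have
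\[
\sum_{h\ge1}\binom{h-1}jL^h=L^{j+1}(I-L)^{-j-1}\sim\Pi\,(aX)^{-j-1}.
\]
By the transfer theorem and \eqref{eq:Tn}, the non-generic shapes have total probability $\bO(n^{-1/2})$. For a generic shape, weighting by $\prod_e\binom{h_e-1}{j_e}$ gives a generating function asymptotic to
\[
\psi(\emptyset)\av{\psi^2}^{p-1}\av1^p(aX)^{-(2p-1+J)},\qquad J=\sum_ej_e .
\]
Dividing its $n$th coefficient by $n^p[z^n]T$, we get
\[
\mathbb E\Bigl[\mathbf 1_{\text{shape}}\prod_e\binom{h_e-1}{j_e}\Bigr]\sim\frac{K_p}{\Gamma(p-\frac12+\frac J2)}\Bigl(\frac{\sqrt n}a\Bigr)^J,
\]
where the constant $K_p$ depends neither on the shape nor on the $j_e$. For $J=0$ these probabilities sum to $1$ in the limit, so $K_p$ does not depend on $w$ either. The limiting moments satisfy Carleman's condition. Hence the shape and the lengths $ah_e/\sqrt{2n}$ have the same joint limit law as for $w\equiv1$.

\emph{The remaining nodes are close to the subtree.} A \emph{fringe subtree} consists of a node and all nodes from which it can be reached. Let $g_m(z)\in\cB$ be the part of $y(z)$ that counts trees with at least $m$ levels. Then $g_1=y$ and
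\[
g_{m+1}=L(1-e^{-g_m})\le Lg_m .
\]
Below, $c$ and $C$ denote positive constants depending only on $w$. At $z=\rho$ the $g_m$ are uniformly bounded. The Cauchy--Schwarz inequality thus gives $\av{g_{m+1}}\le\av{g_m}-c\av{g_m}^2$, so $\av{g_m}=\bO(1/m)$. Since $g_{2m}\le L^mg_m$ and $L^m-\Pi$ decays exponentially, $\|g_{2m}(\rho)\|=\bO(1/m)$. For real $z$ slightly below $\rho$, the bound $g_{3m}(z)\le L(z)^mg_{2m}(\rho)$ now gives
\[
\|g_{3m}(z)\|\le Cm^{-1}\lambda(z)^m\le Cm^{-1}\exp\bigl(-cm\sqrt{1-z/\rho}\bigr).
\]
Fix $0<\delta\le1/2$, and let $\tilde g$ be the part of $g_{3m}$ that counts trees with at most $\delta n$ nodes. Taking $z=\rho e^{-1/(\delta n)}$, we obtain
\[
\|\tilde g(\rho)\|\le e\|g_{3m}(z)\|\le Cm^{-1}e^{-cm/\sqrt{\delta n}} .
\]

The expected number of fringe subtrees with at least $3m$ levels and at most $\delta n$ nodes is $[z^n]\bigl((I-L)^{-1}\tilde g\bigr)(\emptyset)\big/[z^n]T$. We have
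\[
\rho^i[z^i](I-L)^{-1}=\frac{\Pi}{a\sqrt{\pi i}}+\bO(i^{-3/2}),\qquad\sum_j\rho^j\|[z^j]y\|<\infty .
\]
So this expectation is at most $Cn\av{\tilde g(\rho)}+\bO(1)$. Put $m=\lfloor\varepsilon\sqrt n\rfloor$. A fringe subtree with at least $4m$ levels and at most $\delta n$ nodes contains at least $m$ of the subtrees just counted. By Markov's inequality, the probability that one exists is at most
\[
C\varepsilon^{-2}e^{-c\varepsilon/\sqrt\delta}+o(1).
\]

The minimal fringe subtrees with more than $\delta n$ nodes are disjoint. Hence, with probability at least $1-\delta^{-1}(1-\delta)^p$, every fringe subtree with more than $\delta n$ nodes contains a sampled node. A node at distance more than $4m$ from the spanned subtree lies in a fringe subtree that has at least $4m$ levels and contains no sampled node. Choose first $\delta$ small and then $p$ large. Then, for all large $n$ and with probability arbitrarily close to $1$, the whole tree lies within distance $4\varepsilon\sqrt n$ of the spanned subtree. This holds both for $w$ and for the uniform weight, and the spanned subtrees have the same limit law in the two cases. The Gromov--Hausdorff limits therefore agree.
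\end{proof}

\end{document}
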